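\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newlist{steps}{enumerate}{1}
\setlist[steps,1]{label={\it Step~\arabic*:},wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\GG}{\mathfrak{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[Smooth approximations via homogenization]{Smooth approximations for fully nonlinear\\ elliptic equations via homogenization}
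\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In dimension $n\ge3$, every fully nonlinear uniformly elliptic equation is the homogenization of a periodic equation that is pointwise as close to linear as we wish. Consequently, its viscosity solutions are limits of $C^\infty$ solutions of local equations, with uniform ellipticity constants and uniform $C^{1,\alpha}$ estimates.
\end{abstract}

\maketitle

\section{Introduction}

Smooth approximation is the usual way to extend an argument that needs derivatives to solutions that may not have them. For a fully nonlinear uniformly elliptic equation
\begin{equation}\label{eq:main}
F(D^2u)=f\quad\text{in}\quad B_1,
\end{equation}
it is not enough to mollify $F$ and $f$. Viscosity solutions are $C^{1,\alpha}$, but when $F$ is neither convex nor concave they may fail to be $C^2$ even for smooth data; see \cite{NV07} for $n=12$, \cite{NTV12} for $n=5$, and the recent preprint \cite{Kim26} for $n=4$.

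Several substitutes are known. Inf- and sup-convolutions give more regular super- and subsolutions \cite{CSo08}. Krylov \cite{Kry12} changes the operator for large Hessians, and obtains approximating equations with $C^{1,1}$ solutions. Caffarelli and Silvestre \cite{CS10} reach $C^{2,\alpha}$ solutions, with a uniform $C^{1,\alpha}$ estimate, by passing to nonlocal equations.

For equations that are nonlocal to begin with, Fern\'andez-Real \cite{FR24} proved that viscosity solutions are limits of $C^\infty$ solutions of equations of the same kind. He notes that no local analogue is available, and recalls from \cite{CS10} the open problem of approximating solutions of \eqref{eq:main} by smooth solutions.

We prove such an analogue, allowing the approximating operators to depend on $x$. The approximating equations
\begin{itemize}
\item are local and uniformly elliptic, with constants that do not degenerate,
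\item have only $C^\infty$ solutions,
\item do not depend on the solution to be approximated.
\end{itemize}

Let $\Sy$ be the space of symmetric $n\times n$ matrices. We say that $F$ is \emph{$(\lambda,\Lambda)$-elliptic} if
\[
\lambda\tr P\le F(M+P)-F(M)\le\Lambda\tr P\quad\text{for all }M,P\in\Sy,\ P\ge0.
\]
We normalize $F(0)=0$, and we denote by $\bar\alpha=\bar\alpha(n,\lambda,\Lambda)\in(0,1)$ the exponent in the interior $C^{1,\bar\alpha}$ estimate for $F(D^2u)=0$; see \cite[Corollary 5.7]{CC95}.

\begin{thm}\label{thm:approx}
Let $n\ge3$, and let $F$ be $(\lambda,\Lambda)$-elliptic with $F(0)=0$. There are operators $F_\eps\in C^\infty(\Sy\times\R^n)$, with $F_\eps(0,x)=0$ and ellipticity constants depending only on $n$, $\lambda$, and $\Lambda$, such that the following holds.
\begin{enumerate}[label=(\roman*)]
\item If $g\in C^\infty$, every viscosity solution of $F_\eps(D^2v,x)=g$ is $C^\infty$.
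\item For $0<\alpha<\bar\alpha$, solutions in $B_1$ satisfy
\[
\|v\|_{C^{1,\alpha}(B_{1/2})}\le C\big(\|v\|_{L^\infty(B_1)}+\|g\|_{L^\infty(B_1)}\big),
\]
where $C$ depends only on $n$, $\lambda$, $\Lambda$, and $\alpha$.
\item Let $u\in C(\overline{B_1})$ be a viscosity solution of \eqref{eq:main}, and let $f_\eps\in C^\infty(\overline{B_1})$ converge uniformly to $f$. Then the solutions $u_\eps\in C^\infty(B_1)\cap C(\overline{B_1})$ of
\[
F_\eps(D^2u_\eps,x)=f_\eps\ \text{ in }B_1,\qquad u_\eps=u\ \text{ on }\partial B_1
\]
converge to $u$ as $\eps\downarrow0$, uniformly and in $C^{1,\alpha}_{\rm loc}(B_1)$ for all $\alpha<\bar\alpha$.
\end{enumerate}
\end{thm}

This is a consequence of an exact statement about homogenization. Let $G(M,y)$ be uniformly elliptic and $\Z^n$-periodic in $y$. Recall from \cite{Eva92} that the \emph{effective operator} $\overline G(M)$ is the unique constant for which
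\[
G(M+D^2\chi(y),y)=\overline G(M)\quad\text{in}\quad\R^n
\]
has a periodic solution $\chi$, called a \emph{corrector}. We say that $G$ is \emph{$\delta$-close to linear}, with linear part $A(y)>0$, if
\begin{equation}\label{eq:level}
G(M,y)=c\quad\Longleftrightarrow\quad A(y):M=c+R(M,c,y),
\end{equation}
where $R$ is continuous, nondecreasing in $c$, and
\begin{equation}\label{eq:small}
|R(M,c,y)-R(M',c,y)|\le\delta\,\big|A(y)^{1/2}(M-M')A(y)^{1/2}\big|.
\end{equation}
Thus, after a linear change of variables depending on $y$, each level set of $G(\cdot,y)$ is a $\delta$-perturbation of a level set of the Laplacian.

\begin{thm}\label{thm:hom}
Let $n\ge3$, $0<\lambda\le\Lambda$, and $\delta\in(0,\frac12]$. There are a smooth periodic positive definite matrix field $A$ and a constant $K$, depending only on $n$, $\lambda$, $\Lambda$, and $\delta$, with the following property.

For every $(\lambda,\Lambda)$-elliptic $F$ with $F(0)=0$ there is a periodic $(K^{-1},K)$-elliptic operator $G$, which is $\delta$-close to linear with linear part $A$, such that
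\[
\overline G=F.
\]
Moreover, the correctors are smooth and bounded by $K|M|$,
\begin{equation}\label{eq:lipy}
G(0,y)=0,\qquad|G(M,y)-G(M,y')|\le K|y-y'|\,|M|,
\end{equation}
and $G$ is $C^\infty$ whenever $F$ is.
\end{thm}

\begin{rem}
In Theorem~\ref{thm:approx}, the operators $F_\eps$ oscillate in $x$ and converge to $F$ in the sense of homogenization, not pointwise. Their ellipticity ratio is uniformly bounded, but larger than $\Lambda/\lambda$. We make no claim about approximation by translation invariant equations.
\end{rem}

\begin{rem}
For small $\delta$, the equations $G(D^2u,x/\eps)=f$ have classical solutions (Proposition~\ref{prop:reg}). Theorem~\ref{thm:hom} therefore says that this property imposes no restriction on the homogenized equation. For example, taking $F$ from \cite[Theorem 1.1]{Kim26} gives a smooth periodic equation in $\R^4$, all of whose solutions are smooth, whose homogenized equation has a solution that is not $C^{1,1}$.
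\end{rem}

\begin{rem}
Nothing similar happens for variational problems, where two integrands within a factor $1\pm\delta$ of each other remain so after homogenization. Our setting also differs from homogenization under a Cordes condition (see, for example, \cite{ST26}), since $A$ is very far from the identity. The closest phenomenon we know is the instability of linear equations with measurable coefficients for $n\ge3$, found by Nadirashvili \cite{Nad97}; see also \cite{Saf99,LST26}.
\end{rem}

\begin{rem}
Theorem~\ref{thm:hom} is false for $n=2$; see subsection~\ref{ssec:plane}. In the plane, on the other hand, smooth approximations are obtained by mollifying $F$, thanks to Nirenberg's theorem \cite{Nir53}.
\end{rem}

\subsection{Outline of the proof}
We construct the correctors first and the operator afterwards. The correctors depend linearly on $(M,F(M))$, and are the same for all $F$. They solve a linear equation with matrix $A$, whose right-hand side is constant outside finitely many small balls. In those balls the Hessian of the corrector determines $M$, and is much larger than the right-hand side. Hence the right-hand side can be written as a function of the Hessian with small Lipschitz constant, and this defines $G$.

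Section~\ref{sec:prel} collects the known results that we use. The matrix $A$ describes a network of thin conducting wires, and the small balls are placed at junctions that we call stars. In Section~\ref{sec:star} we show that the Hessian at a star determines the currents that enter it. In Section~\ref{sec:corr} we assemble stars into a finite tree, and place the tree in the torus without unwanted intersections; this is where $n\ge3$ is needed. Section~\ref{sec:proof} contains the proofs of the theorems.

Thin conducting fibers in three dimensions were used by Camar-Eddine and Seppecher \cite{CES02} to find the closure of the class of diffusion functionals. The divergence-free matrices that represent our wires are the stresses of the Mikado flows of Daneri and Sz\'ekelyhidi \cite{DS17}.

\section{Preliminary steps}\label{sec:prel}

\subsection{Notation}
We write $M:N=\tr(MN)$ and $|M|^2=M:M$. The traceless part of $M$ is $M^\circ$. The space of traceless symmetric matrices is $\Sy_0$, and $d:=\dim\Sy_0$.

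The Pucci operators with constants $\lambda,\Lambda$ are denoted by $\M^\pm$. The closed cone
\[
\CC:=\{(N,c)\in\Sy\times\R:\ \M^-N\le c\le\M^+N\}
\]
satisfies $\CC=-\CC$. If $F$ is $(\lambda,\Lambda)$-elliptic, then
\begin{equation}\label{eq:cone}
\big(M-M',\,F(M)-F(M')\big)\in\CC\quad\text{for all }M,M'\in\Sy.
\end{equation}

\begin{defi}
The class $\GG(K,\delta)$ consists of the periodic $(K^{-1},K)$-elliptic operators $G$ such that:
\begin{itemize}
\item $G$ satisfies \eqref{eq:lipy}, and is $\delta$-close to linear with $K^{-1}I\le A\le KI$;
\item for every $M$ there is a $C^2$ corrector bounded by $K|M|$;
\item $\overline G$ is $(\lambda,\Lambda)$-elliptic.
\end{itemize}
\end{defi}
This class is invariant under $G\mapsto t^{-1}G(tM,y+y_0)$, for $t>0$ and $y_0\in\R^n$.

\subsection{Preliminary results}
The first result combines the Cordes--Nirenberg estimate with Caffarelli's perturbation theory.

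\begin{prop}\label{prop:reg}
There is $\delta_0(n)\in(0,\frac12]$ such that the following holds. Let $G\in\GG(K,\delta_0)$, and let $u$ be a viscosity solution of $G(D^2u,x/\eps)=f$ in $B_1$, with $f$ continuous.
\begin{enumerate}[label=(\alph*)]
\item If $f\in C^\beta$ with $0<\beta<\frac12$, then $u\in C^{2,\beta}_{\rm loc}$. If $G$ and $f$ are smooth, so is $u$.
\item If $\eps\ge\eps_0>0$ and $0<\alpha<1$, then
\begin{equation}\label{eq:C1a}
\|u\|_{C^{1,\alpha}(B_{1/2})}\le C\big(\|u\|_{L^\infty(B_1)}+\|f\|_{L^\infty(B_1)}\big),
\end{equation}
with $C$ depending only on $n$, $K$, $\alpha$, and $\eps_0$.
\end{enumerate}
\end{prop}

\begin{proof}
Freeze $y$ and $c$. By \eqref{eq:level}--\eqref{eq:small} and a linear change of variables, $G(D^2w,y)=c$ is equivalent to a translation invariant $(1-\delta_0,1+\delta_0)$-elliptic equation. For small $\delta_0$, such an equation has interior $C^{2,1/2}$ estimates: one applies the Cordes--Nirenberg estimate to difference quotients (see also \cite{BW21}). In view of \eqref{eq:lipy}, Theorems 8.1 and 8.3 in \cite{CC95} give the $C^{2,\beta}$ regularity and \eqref{eq:C1a}. Higher regularity follows from Schauder theory.
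\end{proof}

Next is the perturbed test function argument of Evans \cite{Eva92}.

\begin{lem}\label{lem:evans}
Let $G_j\in\GG(K,\delta)$, let $\eps_j\to0$, and let $G_j(D^2u_j,x/\eps_j)=f_j$ in the viscosity sense. If $\overline G_j\to F$, $f_j\to f$, and $u_j\to u$ locally uniformly, then $F(D^2u)=f$.
\end{lem}

\begin{proof}
Let $p$ be a paraboloid with Hessian $M$ such that $u-p$ has a strict local maximum at $x_0$, and let $\chi_j$ be the corrector of $G_j$ at $M$. Then $u_j-p-\eps_j^2\chi_j(\cdot/\eps_j)$ has a local maximum at points $x_j\to x_0$. Hence $\overline G_j(M)\ge f_j(x_j)$, and so $F(M)\ge f(x_0)$. Minima are treated in the same way.
\end{proof}

Finally, the compactness method of Avellaneda and Lin \cite{AL89} removes the restriction on $\eps$.

\begin{prop}\label{prop:AL}
If $\alpha<\bar\alpha$, then \eqref{eq:C1a} holds for all $\eps>0$, with $C$ depending only on $n$, $\lambda$, $\Lambda$, $K$, and $\alpha$.
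\end{prop}

\begin{proof}
By the $C^{1,\bar\alpha}$ estimate there is $r\in(0,\frac14)$ with the following property. Every solution of a $(\lambda,\Lambda)$-elliptic equation $F(D^2v)=0$ in $B_1$, with $F(0)=0$ and $|v|\le1$, is within $\frac12r^{1+\alpha}$ of its tangent plane in $B_r$.

It follows that there is $\eps_0>0$ such that, if $\eps\le\eps_0$, $|f|\le\eps_0$, and $|u|\le1$, then $|u-l|\le r^{1+\alpha}$ in $B_r$ for an affine function $l$ with universally bounded coefficients. Indeed, by the Krylov--Safonov estimate and Lemma~\ref{lem:evans}, a sequence of counterexamples would subconverge to a function $v$ as above.

The function $r^{-1-\alpha}(u-l)(r\,\cdot)$ satisfies the same hypotheses, with another operator in $\GG(K,\delta_0)$ and with $\eps/r$ in place of $\eps$. We iterate until this parameter exceeds $\eps_0$, and then apply Proposition~\ref{prop:reg}(b). This gives a pointwise $C^{1,\alpha}$ estimate at the origin. The result follows by translation and scaling.
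\end{proof}

\section{The equation near a star}\label{sec:star}

A \emph{star} is a family of concurrent lines, one for each direction in
\[
\E:=\{e_1,\dots,e_n\}\cup\{n^{-1/2}(1,\pm1,\dots,\pm1)\}.
\]
The set $\pm\E$ is invariant under signed permutations of the coordinates. The matrices $e\otimes e$, $e\in\E$, span $\Sy$, and their sum is $c_nI$ for some $c_n>0$.

Fix a smooth function $\psi\ge0$ with $\psi=1$ on $[0,1]$, $\psi>0$ on $[0,2)$, and $\psi=0$ on $[2,\infty)$. Set
\[
Z:=\int_{\R^{n-1}}\psi(|z|)\,dz,\qquad \psi_e(x):=\psi(\dist(x,\R e)),\qquad a:=\sum_{e\in\E}\psi_e\,e\otimes e.
\]
The matrix $a$ is smooth and divergence free, and $a=c_nI$ in $B_1$. It is positive definite on $\overline{B_2}$. Indeed, given $x\in\overline{B_2}\setminus\{0\}$ and $\xi\ne0$, the spanning property provides $e\in\E$ with $(e\cdot x)(e\cdot\xi)\ne0$, and then $\psi_e(x)>0$.

Outside a large ball, the support of $a$ consists of half-tubes indexed by $e\in\pm\E$. Fix $L$ so large that, outside $B_{L-1}$, the half-tubes are disjoint, and the one with direction $e$ does not meet any hyperplane $\{x_i=0\}$ or $\{x_i=\pm x_j\}$ that does not contain $e$.

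For a Lipschitz function $\varphi$ and $e\in\pm\E$, consider the averages
\begin{align*}
\langle\varphi\rangle^0_e&:=\frac1Z\int_{e^\perp}\psi(|z|)\varphi(z)\,dz,\\
\langle\varphi\rangle_e&:=\frac1Z\int_{e^\perp}\psi(|z|)\varphi\big(z+\sqrt{L^2-|z|^2}\,e\big)\,dz,
\end{align*}
and the form $\Q(\varphi,\varphi'):=\int_{B_L}a\nabla\varphi\cdot\nabla\varphi'$. Let $\theta\in C^\infty_c(B_{1/2})$, to be chosen below, satisfy $\theta\ge0$ and $\int\theta=1$. Integration along lines parallel to $e$, and the trace and Poincar\'e inequalities in $B_2$, give
\begin{equation}\label{eq:trace}
\big|\langle\varphi\rangle_e-\langle\varphi\rangle^0_e\big|+\Big|\langle\varphi\rangle^0_e-\int\theta\varphi\Big|\le C\,\Q(\varphi,\varphi)^{1/2}.
\end{equation}

Let $\HH$ be the closure of $\{(\partial_e\varphi)_{e\in\E}:\varphi\text{ Lipschitz}\}$ in $\bigoplus_{e\in\E}L^2(B_L,\psi_e\,dx)$. It is a Hilbert space with scalar product $\Q$, and smooth $\varphi$ are dense in it. Each of its elements determines a function in $H^1(B_2)$, up to a constant.

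By \eqref{eq:trace}, for every $\alpha=(\alpha_e)_{e\in\pm\E}$ there is a unique $u_\alpha\in\HH$ such that
\begin{equation}\label{eq:starpb}
\Q(u_\alpha,\varphi)=Z\sum_{e\in\pm\E}\alpha_e\Big(\langle\varphi\rangle_e-\int\theta\varphi\Big)\quad\text{for all }\varphi.
\end{equation}
One should think of $\alpha_e$ as the slope of $u_\alpha$ along the half-tube $e$. With $s:=\sum_e\alpha_e$, we have $c_n\Delta u_\alpha=Zs\theta$ in $B_1$. If $s=0$, then $u_\alpha$ does not depend on $\theta$.

The aim of this section is the following lower bound.

\begin{prop}\label{prop:star}
There are distinct $e^0,\dots,e^d\in\E$, a choice of $\theta$, and constants $c_0,C_0>0$, depending only on $n$, such that the following holds. Suppose that $\alpha_e=0$ for $e\notin\{\pm e^0,\dots,\pm e^d\}$, and that $\alpha_e\alpha_{-e}\ge0$ for all $e$. Then, with $\kappa_i:=\alpha_{e^i}+\alpha_{-e^i}$,
\[
|(D^2u_\alpha)^\circ|\ge c_0\max_{1\le i\le d}|\kappa_i|-C_0|s|\quad\text{on}\quad\supp\theta.
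\]
\end{prop}

We first show that all traceless Hessians occur at the center.

\begin{lem}\label{lem:onto}
The linear map $\alpha\mapsto D^2u_\alpha(0)$, defined on $\{s=0\}$, depends only on the sums $\alpha_e+\alpha_{-e}$, and its range is $\Sy_0$.
\end{lem}

\begin{proof}
If $\alpha_{-e}=-\alpha_e$ for all $e$, then $u_\alpha$ is odd by uniqueness, and $D^2u_\alpha(0)=0$. This proves the first claim.

For the second, let $(\xi,\xi')$ be $(e_i,e_j)$ or $(e_i+e_j,e_i-e_j)$, with $i\ne j$. The matrices $\xi\otimes\xi'+\xi'\otimes\xi$ span $\Sy_0$, so it suffices to show that each of them is in the range. Let
\[
h(x):=(x\cdot\xi)(x\cdot\xi'),\qquad\alpha_e:=h(e),\qquad u:=u_\alpha.
\]
Then $s=0$. By uniqueness, $u$ is odd under the reflections in $\xi^\perp$ and in $(\xi')^\perp$. Hence $D^2u(0)$ is a multiple of $\xi\otimes\xi'+\xi'\otimes\xi$. Since $u$ and $h$ are harmonic in $B_1$, the multiple is nonzero if $\int_{B_1}uh>0$. We prove this in two steps.

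\begin{steps}
\item We show that $uh\ge0$. The solution $u$ minimizes
\[
\tfrac12\Q(\varphi,\varphi)-Z\sum_e\alpha_e\langle\varphi\rangle_e,
\]
and every minimizing sequence converges to it in $\HH$. Take such a sequence of smooth functions $\varphi_j$, odd under both reflections, and let $u_j:=|\varphi_j|\operatorname{sgn}h$.

These functions are Lipschitz, and $\Q(u_j,u_j)=\Q(\varphi_j,\varphi_j)$. By the choice of $L$, we also have $\alpha_e\langle u_j\rangle_e\ge\alpha_e\langle\varphi_j\rangle_e$ for all $e$. Thus $u_j\to u$ in $\HH$, and hence in $H^1(B_1)$. In particular, $uh\ge0$ in $B_1$.

\item We show that $u\not\equiv0$ in $B_1$, using a barrier of Hopf--Bony type \cite{Bon69}. Choose $e\in\pm\E$ with $h(e)>0$, write $x=te+z$ with $z\perp e$, and set
\[
q:=r^2\Big(1-\frac t{2L}\Big)-|z|^2,\qquad\varphi:=\eta(t)\,q_+^m.
\]
Here $\eta\ge0$ is smooth, $\eta=0$ for $t\le\frac14$, and $\eta=1$ for $t\ge\frac12$. We take $r<\frac12$ so small that $\supp\varphi\subset\{h>0\}$.

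On $\supp\varphi$ we have $a\nabla q\cdot\nabla q\ge(\partial_eq)^2=(r^2/2L)^2$. So, for $m$ large,
\[
a:D^2(q_+^m)=m\,q_+^{m-2}\big((m-1)\,a\nabla q\cdot\nabla q+q\,a:D^2q\big)\ge0
\]
there. It follows that $a:D^2\varphi\ge0$ in $B_L\setminus B_1$. On $\partial B_L$ we have $a\nabla\varphi\cdot x=t\,\partial_e\varphi\le0$. Since $u_j\ge0$ on $\supp\varphi$ and $a$ is divergence free, integration by parts gives
\[
\Q(u_j,\varphi)\le C\|u_j\|_{L^1(B_1)}.
\]
The left-hand side converges to $Z\alpha_e\langle\varphi\rangle_e>0$. Therefore $u\not\equiv0$ in $B_1$, and $\int_{B_1}uh>0$.\qedhere
\end{steps}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:star}]
Fix $e^0\in\E$. The vectors in $\R^\E$ with zero sum are spanned by the differences $\mathbf 1_e-\mathbf 1_{e^0}$. By Lemma~\ref{lem:onto}, we can choose $e^1,\dots,e^d$ so that the Hessians corresponding to these $d$ differences form a basis of $\Sy_0$.

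Let $\alpha$ be as in the statement, and let $k:=\max_{i\ge1}|\kappa_i|$. Define $\alpha'$ by subtracting $s$ from $\alpha_{e^0}$. Then $u_{\alpha'}$ is harmonic in $B_1$, and $|D^2u_{\alpha'}(0)|\ge2c_0k$ for some $c_0>0$. The sign condition gives $|\alpha'|\le C(k+|s|)$, and so $|D^3u_{\alpha'}|\le C(k+|s|)$ in $B_{1/2}$.

None of these constants depends on $\theta$. Hence there is $r_0\in(0,\frac12)$ such that $|D^2u_{\alpha'}|\ge c_0k-C|s|$ in $B_{r_0}$. Now fix $\theta$ supported in $B_{r_0}$. Since $|D^2u_{\alpha-\alpha'}|\le C|s|$ in $B_{1/2}$, the result follows.
\end{proof}

\section{Construction of the correctors}\label{sec:corr}

In this section we prove the following linear statement, in which $F$ does not appear.

\begin{prop}\label{prop:corr}
Let $n\ge3$, $0<\lambda\le\Lambda$, and $\delta>0$. There exist
\begin{itemize}
\item a smooth periodic positive definite matrix field $A$,
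\item finitely many smooth periodic functions $\theta_v\ge0$ with disjoint supports, and linear forms $\sigma_v$ on $\Sy\times\R$,
\item smooth periodic functions $\chi_{N,c}$ that depend linearly on $(N,c)\in\Sy\times\R$,
\end{itemize}
such that $\Psi_y(N,c):=N+D^2\chi_{N,c}(y)$ satisfies
\begin{equation}\label{eq:corr1}
A(y):\Psi_y(N,c)=c+\sum_v\theta_v(y)\,\sigma_v(N,c)\quad\text{in}\quad\R^n.
\end{equation}
Moreover, on $\supp\theta_v$ we have $A=a_vI$ for a constant $a_v$, and
\begin{equation}\label{eq:corr2}
\|\theta_v\|_{L^\infty}\,\sigma_v(N,c)+\delta\,a_v\,|\Psi_y(N,c)^\circ|>0
\end{equation}
for all $y\in\supp\theta_v$ and all $(N,c)\in\CC\setminus\{0\}$ with $c\ge0$.
\end{prop}

With the notation of Proposition~\ref{prop:star}, let $T:=Z\|\theta\|_{L^\infty}$, and fix $\gamma>0$ such that
\begin{equation}\label{eq:gamma}
(T+\delta c_nC_0)\,\gamma\le\delta c_nc_0.
\end{equation}

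\subsection{The tree}
We first design the network abstractly. A unit vector is called \emph{rational} if it is parallel to an element of $\Z^n$.

\begin{defi}
\emph{Branches}, and their \emph{currents} in $\Sy$, are defined recursively.
\begin{enumerate}[label=(\alph*)]
\item A rational unit vector $e$ together with a number $m>0$ is a branch, called a \emph{leaf}. Its current is $m\,e\otimes e$.
\item Consider $d$ nonempty finite families of branches, with total currents $J_1,\dots,J_d$, and a matrix $S\in\Sy$, called a \emph{sink}. Suppose that
\begin{equation}\label{eq:adm}
S:N>-\gamma\max_{1\le i\le d}|J_i:N|\quad\text{for all }N\ne0\text{ with }\M^+N\ge0.
\end{equation}
Then these data form a branch, which we call a \emph{star} as well. Its current is $J_1+\dots+J_d-S$.
\end{enumerate}
\end{defi}

The leaves produce positive current, and \eqref{eq:adm} allows each star to absorb only a small part of it. Nevertheless, all of it can be absorbed.

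\begin{lem}\label{lem:tree}
There is a nonempty finite family of branches with total current zero.
\end{lem}

\begin{proof}
Let $\J$ be the set of total currents of nonempty finite families of branches. It is a convex cone, and it contains all positive definite matrices, because rational directions are dense. We show that $\J=\Sy$.

If not, there is a point $J\in\partial\J\setminus\{0\}$ that lies on the boundary of an open ball contained in $\J$. (Take the boundary point nearest to a suitable interior point.) Let $P$ be the inner unit normal of the ball at $J$. Since $\J$ is a convex cone, we have $P:J=0$ and $P:J'\ge0$ for all $J'\in\J$. In particular $P\ge0$, and so $\M^+(-P)<0$.

The space $P^\perp$ has dimension $d$. Choose $Y_1,\dots,Y_d\in P^\perp$ with $\sum_iY_i=0$, such that $J,Y_1,\dots,Y_d$ span $P^\perp$. The only unit matrices orthogonal to all of them are $\pm P$. By compactness, there is $c_1>0$ such that
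\[
|J:N|+\max_i|Y_i:N|\ge3c_1\quad\text{if}\quad|N|=1,\ \ \M^+N\ge0,\ \ P:N\le0.
\]
For $\tau,h\in(0,1)$, set
\[
J_i:=\tfrac1d\,(J+hY_i+\tau hP),\qquad S:=2\tau hP.
\]
Since $\sum_iY_i=0$, for $N$ as above we have $\max_i|(J+hY_i):N|\ge c_1h$. Therefore
\[
\max_i|J_i:N|\ge\tfrac1d(c_1-\tau)h,\qquad|S:N|\le2\tau h.
\]
Fix $\tau$ so small that $2\tau<\gamma(c_1-\tau)/d$. Then \eqref{eq:adm} holds when $P:N\le0$, and it is trivial when $P:N>0$.

For $h$ small, the matrices $J+hY_i+\tau hP$ belong to the ball, and hence $J_i\in\J$. We have thus formed a branch with current $J-\tau hP$. Its scalar product with $P$ is negative, a contradiction.
\end{proof}

We fix a family as in Lemma~\ref{lem:tree}, and we label by $v$ the stars that occur in it at any level. There is at least one, since the current of a leaf has positive trace.

\subsection{The network}
We work on the torus
\[
\T:=\R^n/\Gamma,\qquad\Gamma:=\Z^n\cup\big(\Z^n+(\tfrac12,\dots,\tfrac12)\big).
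\]
Functions on $\T$ are $\Z^n$-periodic. A \emph{line} is now the closed geodesic obtained by projecting a line with rational direction. We write $e_\ell$ for its direction and $|\ell|$ for its length.

To the tree we associate the following lines.
\begin{itemize}
\item Each leaf $(e,m)$ has a line with direction $e$.
\item Each star $v$ has lines with directions in $\E$ through a center $p_v$. Those with directions $e^0,\dots,e^d$ are its \emph{ports}.
\item Each port has an additional line, called its \emph{lead}. There is one more lead, called the \emph{root}.
\end{itemize}
We prescribe the following contacts. Two lines of the same star meet, and each port meets its lead. For $i\ge1$, the lead of the port $e^i$ meets the line of every leaf in the $i$-th family, and the lead of the port $e^0$ of every star in that family. The root does the same for the family of Lemma~\ref{lem:tree}.

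\begin{lem}\label{lem:embed}
The lines can be chosen so that two of them meet only if this is prescribed, the lines of a star meet only at its center, and each port meets its lead exactly once. Every intersection point other than a center is then a transversal crossing of exactly two lines.
\end{lem}

\begin{proof}
Consider first two lines of a star centered at the origin. They are generated by elements $b,b'$ of $\Gamma$ of the form $e_i$ or $\frac12(\pm1,\dots,\pm1)$. We must check that $tb-t'b'\in\Gamma$ implies $t\in\Z$.
\begin{itemize}
\item If both are diagonals, then $\frac12(t-t')$ and $\frac12(t+t')$ both occur, up to sign, as coordinates. Their sum $t$ is therefore an integer.
\item If $b$ is a diagonal and $b'=e_i$, the coordinates other than the $i$-th give $t\in\Z$.
\item If both are axes, some coordinate vanishes because $n\ge3$, and so $tb-t'b'\in\Z^n$.
\end{itemize}

Next we choose the directions of the leads, one at a time, outside the span of any two directions already present. In this way, the direction of a lead never belongs to the span of the directions of two other lines.

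We can also arrange that each port meets its lead only once. Extend a primitive generator $b_1$ of the port to a basis $b_1,\dots,b_n$ of $\Gamma$. Any direction $b_2+\sum_{i\ne2}k_ib_i$, with $k_i\in\Z$, has this property, and for $n\ge3$ these directions are not contained in finitely many $2$-planes.

Now place the lines, starting from the root, with one meeting point for each prescribed contact. The lines and these points form a tree. On each line, the positions of the points that do not lead towards the root are free parameters.

Let $\ell,\ell'$ be two lines with no prescribed contact, and let $V$ be the span of their directions. They meet if and only if the difference of their base points lies in $V+\Gamma$. Suppose that some line between them in the tree has a direction $e\notin V$. Then one of the parameters translates $\ell$ relative to $\ell'$ along $e$, and only countably many of its values produce an intersection.

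Such a line always exists. If there is a lead between $\ell$ and $\ell'$, we take that lead. Otherwise one of the two, say $\ell$, is a lead, and its port lies between them. The line $\ell'$ is then another lead or another line of the same star, so it is not parallel to this port. Hence the direction of the port is not in $V$.

Almost every choice of the parameters therefore works. For the last claim, note that three lines in pairwise contact belong to the same star.
\end{proof}

Let $X$ be the union of the lines. We call the intersection points \emph{nodes}. We give the line of a leaf $(e,m)$ the weight $\mu_\ell:=m/|\ell|$, and all the other lines a small weight $\mu_\ell:=\mu>0$.

Fix a star $v_0$, and add to its sink the sum of $\mu|\ell|\,e_\ell\otimes e_\ell$ over the lines that are not leaves. We denote the resulting sinks by $S^\mu_v=S_v+O(\mu)$. Since the total current is zero,
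\begin{equation}\label{eq:neutral}
\sum_\ell\mu_\ell|\ell|\,e_\ell\otimes e_\ell=\sum_vS_v^\mu.
\end{equation}

Given $N\in\Sy$, let $w$ be a continuous function on the connected graph $X$ such that $w''=-Ne_\ell\cdot e_\ell$ on $\ell$ away from the nodes, and
\begin{equation}\label{eq:kirch}
\sum_{\ell\ni p}\mu_\ell\,[w']_{\ell,p}=
\begin{cases}S_v^\mu:N&\text{if }p=p_v,\\0&\text{at the other nodes.}\end{cases}
\end{equation}
Here $[w']_{\ell,p}$ is the jump of $w'$ along $\ell$ at $p$. By \eqref{eq:neutral}, $w$ exists and is unique up to a constant.

For a star $v$ and $e\in\pm\E$, let $\alpha^\mu_e$ be $\mu$ times the slope with which $w$ leaves $p_v$ in the direction $e$.

\begin{lem}\label{lem:slopes}
As $\mu\downarrow0$, $\alpha^\mu$ converges to a vector $\alpha$, linear in $N$, that satisfies the hypotheses of Proposition~\ref{prop:star}. Moreover, $\kappa_i=J_i:N$ for $i\ge1$ and $s=S_v:N$, where $J_1,\dots,J_d,S_v$ are the data of the star $v$.
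\end{lem}

\begin{proof}
The set $X\setminus\{p_v\}$ has one component for each line of the star. Integrating the equation for $w$ over the component of the port $e^i$, $i\ge1$, we get
\[
\alpha^\mu_{e^i}+\alpha^\mu_{-e^i}=J_i:N+O(\mu).
\]
A line of the star that is not a port has no other node, so $\alpha^\mu_{\pm e}=O(\mu)$ on it. By \eqref{eq:kirch}, $\sum_e\alpha^\mu_e=S^\mu_v:N$.

A port with direction $e$ has exactly one other node, which divides it into arcs of lengths $t_+$ and $t_-$. Continuity of $w$ at that node gives $t_+\alpha^\mu_e-t_-\alpha^\mu_{-e}=O(\mu)$. Thus both slopes converge, and their limits satisfy $\alpha_e\alpha_{-e}\ge0$.
\end{proof}

\subsection{Thin tubes}
For small $\rho>0$, let $\nu:=\rho^{3n}$, and define on $\T$
\begin{gather*}
\psi_\ell(y):=\psi\big(\dist(y,\ell)/\rho\big),\qquad\theta_v(y):=\frac Z\rho\,\theta\Big(\frac{y-p_v}\rho\Big),\\
A:=\nu I+\sum_\ell\mu_\ell\,\psi_\ell\,e_\ell\otimes e_\ell.
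\end{gather*}
The matrix $A$ is smooth, positive definite, and divergence free. In particular, $A:D^2\varphi=\operatorname{div}(A\nabla\varphi)$. On $\supp\theta_v$ we have $A=a_vI$, with $a_v:=c_n\mu+\nu$.

Let $\sigma_v(N,c):=S_v^\mu:N$ for $v\ne v_0$, and
\[
\sigma_{v_0}(N,c):=S_{v_0}^\mu:N+\frac{\nu\,|\T|}{Z\rho^{n-1}}\,(\tr N-c).
\]
We have $\int\psi_\ell=Z\rho^{n-1}|\ell|$ and $\int\theta_v=Z\rho^{n-1}$. So, by \eqref{eq:neutral}, the equation
\begin{equation}\label{eq:cell}
A:(N+D^2\chi)=\nu c+\sum_v\theta_v\,\sigma_v(N,c)\quad\text{in}\quad\T
\end{equation}
has a unique solution $\chi=\chi_{N,c}$ with zero mean. It is smooth, and linear in $(N,c)$.

\begin{lem}\label{lem:limit}
Fix $\mu$, $(N,c)$, and a star $v$. As $\rho\downarrow0$,
\[
\mu\rho\,D^2\chi(p_v+\rho x)\to D^2u_{\alpha^\mu}(x)\quad\text{uniformly for }x\in\supp\theta.
\]
\end{lem}

\begin{proof}
The constants in this proof do not depend on $\rho$. We write $\|\varphi\|_A^2:=\int_\T A\nabla\varphi\cdot\nabla\varphi$.

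\begin{steps}
\item We compare averages near a node $p$. For $\ell\ni p$, let $\varphi_{\ell,p}$ be the average of $\varphi$, with weight $\psi_\ell$, over the disc of radius $2\rho$ centered at $p$ and orthogonal to $\ell$. Let $\varphi_v$ be the average with weight $\theta_v$. We claim that
\begin{equation}\label{eq:avg}
|\varphi_{\ell,p_v}-\varphi_v|\le C\rho^{1-n/2}\|\varphi\|_A,\qquad|\varphi_{\ell,p}-\varphi_{\ell',p}|\le C\rho^{1-n/2}\|\varphi\|_A,
\end{equation}
the second one at a crossing $p$ of two lines $\ell,\ell'$.

The first inequality is \eqref{eq:trace}, rescaled. For the second, let $\Pi$ be the plane spanned by $e_\ell$ and $e_{\ell'}$, and let $\zeta,\zeta'\in\Pi$ be unit vectors orthogonal to $e_\ell$ and $e_{\ell'}$, respectively. For $z\perp\Pi$, the points $p+z+t\zeta$ and $p+z+t\zeta'$ are joined by a segment parallel to $\ell$ followed by a segment parallel to $\ell'$, both of length at most $C|t|$. The value of $\psi_\ell$ on the first segment equals the value of $\psi_{\ell'}$ on the second. Integrating in $(z,t)$, we obtain
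\[
|\varphi_{\ell,p}-\varphi_{\ell',p}|\le C\rho^{1-n}\int_{B_{C\rho}(p)}\big(\psi_\ell|\partial_{e_\ell}\varphi|+\psi_{\ell'}|\partial_{e_{\ell'}}\varphi|\big),
\]
and \eqref{eq:avg} follows from the Cauchy--Schwarz inequality.

\item We compare $\chi$ with $w$. Let $\pi_\ell$ be the projection of the tube $\supp\psi_\ell$ onto $\ell$, and let $w_\ell':=(\partial_{e_\ell}w)\circ\pi_\ell$. Outside balls of radius $C\rho$ around the nodes, the tubes are at distance at least $\rho$ from each other. Hence there is a function $\hat\chi$ on $\T$, with Lipschitz constant at most $C$, that equals $w\circ\pi_\ell$ on each tube outside those balls. It satisfies
\begin{equation}\label{eq:hat}
\int\psi_\ell\,|\partial_{e_\ell}\hat\chi-w_\ell'|^2\le C\rho^n.
\end{equation}

Let $\varphi$ be Lipschitz. By \eqref{eq:cell},
\begin{align*}
\int A\nabla(\chi-\hat\chi)\cdot\nabla\varphi={}&\sum_\ell\mu_\ell\int\psi_\ell\big((Ne_\ell\cdot e_\ell)\,\varphi-w_\ell'\,\partial_{e_\ell}\varphi\big)\\
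&-\sum_v(S_v^\mu:N)\int\theta_v\varphi+E,
\end{align*}
where
\begin{align*}
E:={}&\sum_\ell\mu_\ell\int\psi_\ell\,(w_\ell'-\partial_{e_\ell}\hat\chi)\,\partial_{e_\ell}\varphi-\nu\int\nabla\hat\chi\cdot\nabla\varphi\\
&+\nu(\tr N-c)\int\Big(1-\frac{|\T|\,\theta_{v_0}}{Z\rho^{n-1}}\Big)\varphi.
\end{align*}
The last bracket has zero mean and is bounded by $C\rho^{-n}$. Thus \eqref{eq:hat}, the Poincar\'e inequality, and $\nu=\rho^{3n}$ give $|E|\le C\rho^{n/2}\|\varphi\|_A$.

After integrating by parts along the lines of each tube, the remaining terms become
\[
Z\rho^{n-1}\Big(\sum_p\sum_{\ell\ni p}\mu_\ell\,[w']_{\ell,p}\,\varphi_{\ell,p}-\sum_v(S^\mu_v:N)\,\varphi_v\Big).
\]
By \eqref{eq:kirch} and \eqref{eq:avg}, this is also bounded by $C\rho^{n/2}\|\varphi\|_A$. Taking $\varphi=\chi-\hat\chi$ and using \eqref{eq:hat} again, we conclude that
\begin{equation}\label{eq:energy}
\sum_\ell\int\psi_\ell\,|\partial_{e_\ell}\chi-w_\ell'|^2+\nu\int|\nabla\chi|^2\le C\rho^n.
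\end{equation}

\item We blow up at $p_v$. Let $u_\rho(x):=\mu\rho^{-1}\chi(p_v+\rho x)$ and $s^\mu:=S^\mu_v:N$. On every fixed ball, for $\rho$ small,
\begin{equation}\label{eq:blow}
\operatorname{div}\big((a+\tfrac\nu\mu I)\nabla u_\rho\big)=Zs^\mu\theta+o(1),
\end{equation}
where the error tends to zero together with all its derivatives.

For $e\in\E$, let $\hat\alpha_e:=\pm\alpha^\mu_{\pm e}$ on $\{\pm x\cdot e>0\}$. By \eqref{eq:energy}, $\nu\nabla u_\rho\to0$ in $L^2_{\rm loc}$. Moreover, along a subsequence, $\partial_eu_\rho$ converges weakly in $L^2_{\rm loc}(\psi_e\,dx)$ to some $\Xi_e$, and
\[
\int_{\R^n}\psi_e\,|\Xi_e-\hat\alpha_e|^2\le C,\qquad\sum_{e\in\E}\partial_e(\psi_e\Xi_e)=Zs^\mu\theta.
\]
Outside $B_{L-1}$ the half-tubes are disjoint, so there $\Xi_e$ is constant along almost every half-line parallel to $e$. Since the integral above is finite, $\Xi_e=\hat\alpha_e$ outside $B_{L-1}$.

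Test the equation for $\Xi$ with $\varphi\in C_c^\infty(\R^n)$, and compute the integrals outside $B_L$ explicitly. The result is \eqref{eq:starpb} with $\alpha=\alpha^\mu$. The restriction of $\Xi$ to $B_L$ belongs to $\HH$, because $\HH$ is weakly closed. Hence $\Xi=u_{\alpha^\mu}$, and the whole family converges.

In particular, $\nabla u_\rho\rightharpoonup\nabla u_{\alpha^\mu}$ in $L^2(B_1)$. In $B_1$, \eqref{eq:blow} is a Poisson equation, so interior estimates give the uniform convergence of the Hessians in $B_{1/2}$.\qedhere
\end{steps}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:corr}]
Let $(N,c)\in\CC$ with $|N|=1$ and $c\ge0$, so that $\M^+N\ge0$. Let $y=p_v+\rho x$ with $x\in\supp\theta$. Multiply the left-hand side of \eqref{eq:corr2} by $\rho$, and let first $\rho\downarrow0$ and then $\mu\downarrow0$. By Lemmas~\ref{lem:limit} and~\ref{lem:slopes}, the limit is
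\begin{equation}\label{eq:lim}
T\,(S_v:N)+\delta c_n\,|(D^2u_\alpha(x))^\circ|.
\end{equation}
By linearity in $(N,c)$, both limits are uniform in $(N,c,x)$.

If $S_v:N>0$, then \eqref{eq:lim} is positive. Otherwise, Proposition~\ref{prop:star} bounds it from below by
\[
\delta c_nc_0\max_i|J_i:N|-(T+\delta c_nC_0)\,|S_v:N|,
\]
which is positive by \eqref{eq:adm} and \eqref{eq:gamma}. By compactness, \eqref{eq:corr2} holds for all $v$ if we fix $\mu$ small and then $\rho$ small.

Finally, divide $A$ and the $\theta_v$ by $\nu$. This preserves \eqref{eq:corr2}, and turns \eqref{eq:cell} into \eqref{eq:corr1}.
\end{proof}

\section{Proof of main results}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
Let $A,\theta_v,\sigma_v,\Psi_y$ be given by Proposition~\ref{prop:corr}. The constants below depend only on these objects, and hence not on $F$.

\begin{steps}
\item We recover $M$ from the Hessian of the corrector. Let $y\in\supp\theta_v$. Applying \eqref{eq:corr2} to $(N,0)$ and to $(-N,0)$, we get
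\begin{equation}\label{eq:both}
\|\theta_v\|_{L^\infty}|\sigma_v(N,0)|<\delta a_v|\Psi_y(N,0)^\circ|\quad\text{if}\quad(N,0)\in\CC\setminus\{0\}.
\end{equation}
In particular, the linear map $(N,c)\mapsto(\Psi_y(N,c)^\circ,c)$ does not vanish on $\CC\setminus\{0\}$. By compactness,
\[
|N|\le C\big(|\Psi_y(N,c)^\circ|+|c|\big)\quad\text{on }\CC,
\]
for all $y$ in a neighborhood of $\supp\theta_v$. For such $y$, \eqref{eq:cone} shows that
\[
\Phi_y:\Sy\to\Sy_0\times\R,\qquad\Phi_y(M):=\big(\Psi_y(M,F(M))^\circ,\,F(M)\big),
\]
is bi-Lipschitz. The two spaces have the same dimension, so $\Phi_y$ is bijective by invariance of domain.

\item We define the operator. For $H\in\Sy$ and $c\in\R$, let
\[
R(H,c,y):=\sum_v\theta_v(y)\,\sigma_v\big(\Phi_y^{-1}(H^\circ,c),\,c\big).
\]
Fix $y\in\supp\theta_v$, and consider two points $(H,c)$ and $(H',c')$. Let $N$ be the difference of the preimages of $(H^\circ,c)$ and $((H')^\circ,c')$ under $\Phi_y$. Then
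\[
(N,c-c')\in\CC,\qquad\Psi_y(N,c-c')^\circ=(H-H')^\circ.
\]
If $c=c'$, then \eqref{eq:both} gives \eqref{eq:small}, because $A(y)=a_vI$. If $H=H'$ and $c>c'$, then \eqref{eq:corr2} and Step 1 give
\[
0\le R(H,c,y)-R(H,c',y)\le C(c-c').
\]
Hence \eqref{eq:level} determines $G$, and $G$ is $\delta$-close to linear. Since $|A^{1/2}PA^{1/2}|\le A:P$ for $P\ge0$, we also have
\[
\frac{1-\delta}{1+C}\,A(y):P\le G(H+P,y)-G(H,y)\le(1+\delta)\,A(y):P.
\]
Thus $G$ is uniformly elliptic, with constants independent of $F$.

We have $\Phi_y(0)=0$ and $|\Phi_y(M)-\Phi_{y'}(M)|\le C|y-y'|\,|M|$. It follows that $R(0,0,y)=0$ and
\[
|R(H,c,y)-R(H,c,y')|\le C|y-y'|\,(|H|+|c|),
\]
which gives \eqref{eq:lipy}. If $F$ is smooth, then so are $\Phi_y^{-1}$, $R$, and $G$, by the inverse and implicit function theorems.

\item We compute the effective operator. Given $M$, let $c=F(M)$ and $H=\Psi_y(M,c)$. For $y\in\supp\theta_v$ we have $\Phi_y^{-1}(H^\circ,c)=M$. So \eqref{eq:corr1} reads $A(y):H=c+R(H,c,y)$, that is,
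\[
G\big(M+D^2\chi_{M,F(M)}(y),\,y\big)=F(M)\quad\text{for all }y\in\R^n.
\]
Hence $\overline G=F$, and the corrector $\chi_{M,F(M)}$ is smooth and bounded by $C|M|$.\qedhere
\end{steps}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Let $F^\eps$ be a mollification of $F$ at scale $\eps$, minus its value at the origin. It is smooth and $(\lambda,\Lambda)$-elliptic, and $F^\eps\to F$ uniformly. Apply Theorem~\ref{thm:hom} to $F^\eps$ with $\delta=\delta_0(n)$. We obtain smooth operators $G^\eps\in\GG(K,\delta_0)$, with $\overline{G^\eps}=F^\eps$ and $K=K(n,\lambda,\Lambda)$. Set
\[
F_\eps(M,x):=G^\eps(M,x/\eps).
\]
Then (i) and (ii) follow from Propositions~\ref{prop:reg} and~\ref{prop:AL}.

In (iii), a viscosity solution $u_\eps$ exists by \cite{CKLS99}. It is smooth by (i), and hence unique. Since the ellipticity constants are uniform, the functions $u_\eps$ are bounded and equicontinuous in $\overline{B_1}$; see \cite[Proposition 4.14]{CC95}.

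By Lemma~\ref{lem:evans}, every uniform limit solves \eqref{eq:main} and agrees with $u$ on $\partial B_1$. It equals $u$ by the comparison principle \cite{IL90}. Convergence in $C^{1,\alpha}_{\rm loc}$ follows from (ii) with a larger exponent.
\end{proof}

\subsection{The planar case}\label{ssec:plane}
We finish by showing that the assumption $n\ge3$ in Theorem~\ref{thm:hom} is necessary.

\begin{prop}
Let $n=2$, and let $G$ be as in Theorem~\ref{thm:hom} with $\overline G=\M^+$. Then $\Lambda-\lambda\le2\delta\sqrt{\lambda\Lambda}$.
\end{prop}

\begin{proof}
All integrals are over the unit cell. Let $m>0$ be a periodic solution of $\partial_{ij}(mA_{ij})=0$, and set $B:=mA$ and $\bar B:=\int B$. The Fourier coefficients of $B$ satisfy $\hat B(k)k\cdot k=0$ for $k\ne0$. Plancherel's identity then gives $\int\det B\le\det\bar B$.

Let $\M^+M=0$, let $\chi$ be the corrector at $M$, and let $H:=M+D^2\chi$. By \eqref{eq:level}--\eqref{eq:small}, the matrix $\tilde H:=B^{1/2}HB^{1/2}$ satisfies
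\[
(\tr\tilde H)^2\le\delta^2|\tilde H|^2=\delta^2\big((\tr\tilde H)^2-2\det\tilde H\big).
\]
Since $\delta\le\frac12$, this yields $|B:H|\le2\delta\sqrt{\det B}\,\sqrt{-\det H}$. We have $\int B:H=\bar B:M$ and $\int\det H=\det M$. So, by the Cauchy--Schwarz inequality,
\[
|\bar B:M|\le2\delta\sqrt{\det\bar B}\,\sqrt{-\det M}\le\delta\,\tr\bar B\,\sqrt{-\det M}.
\]
Apply this to $M=\operatorname{diag}(\lambda,-\Lambda)$ and to $M=\operatorname{diag}(-\Lambda,\lambda)$. The sum of these two matrices is $(\lambda-\Lambda)I$, and the claim follows.
\end{proof}

\end{document}
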